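\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\vro}{\varrho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mK}{\mathcal{K}}

\title{A short proof of global uniform regularity for the 3D compressible
MHD equations near a background magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
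Gao, Hu, Peng and Wu proved that a constant magnetic field stabilizes the
compressible MHD equations in $\R^3$, with bounds and decay rates that are
uniform as the shear viscosity in two directions and the vertical resistivity
tend to zero. We give a short proof of their theorem. The linearized system
damps the whole gradient of the total pressure. Once this is used, the
nonlinear terms fall into two types, and a single product inequality handles
both. One time-dependent Fourier weight then gives the negative Sobolev bound,
the decay rate and the weighted dissipation bound together. The argument
allows a wider range of decay exponents than before. It also gives a better
rate in the vanishing dissipation limit, for data in $H^4$ instead of $H^9$.
\end{abstract}

\tableofcontents

\section{Introduction}

The magnetohydrodynamic (MHD) equations describe a conducting fluid and the
magnetic field that it carries. An ambient field can damp motions on which the
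viscosity does not act. Gao, Hu, Peng and Wu \cite{GHPW} established this
effect for the system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)-\mA u+\nabla P(\rho)
   =B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_tB+u\cdot\nabla B-\mB B=B\cdot\nabla u-B\dv u,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
in $\R^3$. The unknowns are the density $\rho$, the velocity $u$ and the
magnetic field $B$. The pressure is $P(\rho)=\rho^3/3$, and
\[
\mA=\p_1^2+\var\p_2^2+\var\p_3^2+\nabla\dv,\qquad
\mB=\p_1^2+\p_2^2+\var\p_3^2,\qquad 0\le\var\le1 .
\]
We study solutions near the steady state $(1,0,e_2)$, where $e_2=(0,1,0)$. Put
\[
\vro=\rho-1,\quad b=B-e_2,\quad U=(\vro,u,b),\quad \mT=\p_t+u\cdot\nabla .
\]
The total pressure is $P(\rho)+\frac12|B|^2=\frac56+p+Q$, where
\begin{equation}\label{pQ}
p=\vro+b_2,\qquad Q=\vro^2+\tfrac13\vro^3+\tfrac12|b|^2 .
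\end{equation}
The Cauchy problem for \eqref{mhd} therefore reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\mT\vro+\dv u=-\vro\dv u,\\
&\rho\mT u-\mA u+\nabla(p+Q)-B\cdot\nabla b=0,\\
&\mT b-\mB b+e_2\dv u-B\cdot\nabla u=-b\dv u,\qquad \dv b=0,\\
&U|_{t=0}=U_0=(\vro_0,u_0,b_0).
\end{aligned}\right.
\end{equation}
Fix an integer $m\ge4$. A solution on $[0,T]$ is required to lie in
$L^\infty(0,T;H^m)\cap C([0,T];H^{m-1})$ and to satisfy $\inf\rho>0$.

To state the results we recall the functionals of \cite{GHPW}. Let
$\nabla_h=(\p_1,\p_2)$ and $\xi_h=(\xi_1,\xi_2)$, and let $\Lambda_h^\theta$ be
the multiplier $|\xi_h|^\theta$. The norm $H^k_{tan}$ is the sum of the $L^2$
norms of the horizontal derivatives of order at most $k$. We abbreviate
\[
[f]_k^2=\|f\|_{H^k_{tan}}^2+\|\p_3f\|_{H^{k-1}_{tan}}^2 .
\]
For a parameter $\zeta\in(0,1)$, set
\begin{align*}
\me(U)&=\|U\|_{H^m}^2+\|\Lambda_h^{-(1-\zeta)}(U,\p_3U)\|_{L^2}^2,\\
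\md(U)&=\|(\p_1u,\dv u,\nabla_hb)\|_{H^m}^2+\|(\p_2u,\nabla_h\vro)\|_{H^{m-1}}^2
  +\var\|(\p_2u,\p_3u,\p_3b)\|_{H^m}^2,\\
\md_{tan}(U)&=[(\p_1u,\dv u,\nabla_hb)]_{m-1}^2+[(\p_2u,\nabla_h\vro)]_{m-2}^2
  +\var[(\p_2u,\p_3u,\p_3b)]_{m-1}^2 .
\end{align*}
The main result is the following form of \cite[Theorem 1.1]{GHPW}.

\begin{theo}\label{thm1}
Let $m\ge4$ and $0<\zeta<\frac14$. There are constants $\delta_0,C>0$,
depending only on $m$ and $\zeta$, with the following property. If
$0<\var\le1$, $\dv b_0=0$ and $\me(U_0)\le\delta_0$, then \eqref{sys} has a
unique global solution $U=U^\var$. For all $t\ge0$ it satisfies
\begin{align}
\me(U(t))+\int_0^t\md(U(\tau))\,d\tau&\le C\me(U_0),\label{bound}\\
(1+t)^{1-\zeta}[U(t)]_{m-1}^2
+\int_0^t(1+\tau)^{1-\zeta}\md_{tan}(U(\tau))\,d\tau&\le C\me(U_0).\label{decay}
\end{align}
\end{theo}

\begin{rema}
In \cite{GHPW} the range is $0<\zeta<\frac1{20}$, and the integral in
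\eqref{decay} carries the smaller weight $(1+\tau)^{1-2\zeta}$.
\end{rema}

The other two theorems of \cite{GHPW} concern the limit $\var\to0$. They follow
from one further estimate.

\begin{theo}\label{thm2}
The conclusions of Theorem \ref{thm1} also hold for $\var=0$.
\end{theo}

\begin{theo}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, the solutions $U^\var$ and $U^0$
with the same data $U_0$ satisfy
\[
\sup_{t\ge0}\|U^\var(t)-U^0(t)\|_{H^k}^2
\le C\me(U_0)\,\var^{(1-\zeta)(1-k/m)},\qquad 0\le k\le m .
\]
\end{theo}

\begin{rema}
The case $k=1$ contains \cite[Theorem 1.3]{GHPW}. That theorem assumes
$m\ge9$, and its exponent is
\[
1-\frac{1+(m-2)\zeta}{m(1-\zeta)}
=\frac{1-2\zeta}{1-\zeta}\Big(1-\frac1m\Big)<(1-\zeta)\Big(1-\frac1m\Big).
\]
\end{rema}

The proof in \cite{GHPW}, which is the only one known to us, rests on eight
separate energy estimates. Several of them require substituting the equations
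into cubic integrals and integrating by parts in time. The proof below needs
one linear computation at a fixed frequency and one nonlinear energy identity.
It has no cubic corrections to the energy, apart from the physical weight
$\rho$ on the velocity. No result of \cite{GHPW} is used.

\medskip
We briefly place the problem among earlier work. Small solutions of the fully
viscous compressible equations go back to Matsumura and Nishida \cite{MN}. For
incompressible MHD with the same anisotropy as here, see Lin, Wu and Zhu
\cite{LWZ} and Gao, Peng, Wu and Yao \cite{GPWY}. Compressible MHD with full
viscosity and horizontal magnetic diffusion is treated in \cite{WZ,GWX}. The
sequel \cite{GHPW2} to \cite{GHPW} treats horizontal viscosity with magnetic
diffusion in one direction.

Most of our ingredients have a history. From \cite{GHPW} we take the use of
negative horizontal derivatives, the cross term $\int u\cdot\p_2b$, the
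interpolation that makes $\p_3^2U$ decay, and the separation of short and long
times in the limit $\var\to0$. In \cite{GHPW,GHPW2} the vertical momentum
equation is used to trade $\p_3\vro$ for $\p_3b_2$ inside nonlinear terms. Our
damping of $\nabla p$ is a linear version of that device. The weight $\rho$ is
also used in \cite{GHPW2}. The total pressure appears as an unknown for
non-resistive MHD in Dong, Wu and Zhai \cite{DWZ}, and the acceleration appears
as an unknown in Hoff \cite{Hoff}. Lyapunov functions at a fixed frequency come
from Umeda, Kawashima and Shizuta \cite{UKS}. Our time-dependent weight is a
variant of Schonbek's Fourier splitting \cite{Sch}, combined with negative
Sobolev norms as in Guo and Wang \cite{GW}. Recovering $\p_3u_3$ from the
divergence is standard for anisotropic fluids \cite{CDGG}, and so is the
distribution of $L^\infty$ norms among the coordinate directions \cite{WuZhu}.

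\medskip
We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and
$\jp\xi=(1+|\xi|^2)^{1/2}$. The Fourier transform is unitary, and we take
$\|f\|_{H^k}=\|\jp\xi^k\hat f\|$ from now on. The constants $c,C>0$, and those
implicit in $\lesssim$ and $\approx$, depend only on $m$ and $\zeta$.

Section \ref{sec2} describes the method. Section \ref{sec3} proves Theorem
\ref{thm1}, and Section \ref{sec4} proves Theorems \ref{thm2} and \ref{thm3}.
Appendix \ref{app} contains the inequalities that we use and the classical
local existence theorem.

\section{Difficulties and outline of the proof}\label{sec2}

Call a quantity \emph{damped} if its squared norm is integrable in time,
uniformly in $\var$. The energy identity damps $\p_1u$, $\dv u$ and $\nabla_hb$
in $H^m$. The coupling adds $\p_2u$ and $\nabla_h\vro$, but only in $H^{m-1}$.
This leaves two obstacles. First, $\p_3^m\vro$ has no horizontal regularity to
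offer in integrals such as $\int\p_3u_3\,|\p_3^m\vro|^2$. Second, division of
the momentum equation by $\rho$ creates the term $\rho^{-1}\vro\,\p_3b_2$, in
which no factor is damped.

\medskip\noindent
\textbf{Step 1: The total pressure.}
We test the momentum equation with $\nabla p$ instead of $\nabla_h\vro$. This
damps $\nabla p$, including its vertical component. It follows that the
acceleration $w=\mT u$ is damped. We keep $w$ as a factor in the nonlinearity
and never expand $\vro w$, so the second obstacle does not arise.

\medskip\noindent
\textbf{Step 2: Negative derivatives and decay.}
Put
\[
v=(u_3,b_3),\qquad G=(\nabla_hU,\nabla v,w).
\]
All entries of $G$ are damped. Apart from the gradient $\nabla Q$, every
nonlinear term is of type $U\,G$ or of type $v\,\p_3U$. One product inequality
bounds both types. We insert this bound in the linear estimate, weighted by a
single function of $t$ and $\xi$. No commutators are needed at this level.

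\medskip\noindent
\textbf{Step 3: The highest derivatives.}
We write $\p_3^m\vro=\p_3^mp-\p_3^mb_2$. The first term is damped, and the
second has a damped $x_1$ derivative, just like $\p_3^mu$. This removes the
first obstacle. All the commutators are then covered by one pointwise bound
and Moser's inequality.

\medskip\noindent
\textbf{Step 4: Convergence rate.}
The same linear estimate and the same energy identity apply to the difference
of two solutions. They give a rate in $L^2$, and interpolation gives the rest.

\section{Global in time uniform regularity}\label{sec3}

Set $s=1-\zeta\in(\frac34,1)$ and $\gamma=\frac12+\frac{2s}3$, so that
\begin{equation}\label{gamma}
1<\gamma<\tfrac32s .
\end{equation}
With $w$, $v$ and $G$ as in Section \ref{sec2}, system \eqref{sys} can be
written as
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\p_t\vro+\dv u=N_1,\\
&\p_tu-\mA u+\nabla(p+Q)-\p_2b=N_2,\\
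&\p_tb-\mB b+e_2\dv u-\p_2u=N_3,\qquad\dv b=0,
\end{aligned}\right.
\end{equation}
where $N=(N_1,N_2,N_3)$ is given by
\begin{equation}\label{N}
\begin{gathered}
N_1=-u\cdot\nabla\vro-\vro\dv u,\qquad
N_2=-u\cdot\nabla u+b\cdot\nabla b-\vro w,\\
N_3=-u\cdot\nabla b+b\cdot\nabla u-b\dv u .
\end{gathered}
\end{equation}
Since $\dv u$ is a sum of entries of $G$, each entry of $N$ is a linear
combination of products of type $U\,G$ and $v\,\p_3U$.

We use the symbols
\[
\nu=\xi_1^2+\var(\xi_2^2+\xi_3^2),\quad \kappa=|\xi_h|^2+\var\xi_3^2,\quad
\lambda=\frac{|\xi_h|}{\jp{\xi_h}},\quad \mu=\jp{\xi_h}^{m-2}\jp\xi ,
\]
and the norms
\begin{equation}\label{norms}
\|f\|_{X^\theta}=\|\lambda^\theta\jp{\xi_h}^{m-2}\hat f\|,\qquad
\|f\|_{Y^\theta}=\|\lambda^\theta\mu\hat f\|,\qquad
\|f\|_*=\|f\|_{L^2_{x_1}L^\infty_{x_2,x_3}} .
\end{equation}
The first two decrease in $\theta$, and
$\|f\|_{Y^\theta}^2=\|f\|_{X^\theta}^2+\|\nabla f\|_{X^\theta}^2$. We write
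$Y=Y^0$, so that $[f]_{m-1}\approx\|f\|_Y\le\|f\|_{H^{m-1}}$. The direct and the
enhanced dissipation at frequency $\xi$ are
\[
\sigma_0=\sigma_0[U]=\nu|\hat u|^2+|\xi\cdot\hat u|^2+\kappa|\hat b|^2,\qquad
\sigma=\sigma_0+\lambda^2|\hat U|^2+\frac{|\xi|^2}{\jp\xi^2}|\hat p|^2 .
\]
With the weight $\omega=\lambda^{-2s}(1+t\lambda^2)$, define
\begin{align*}
E(t)&=\|U\|_{H^m}^2+\int\omega\mu^2|\hat U|^2\,d\xi,\\
D(t)&=\int\jp\xi^{2m}\sigma_0\,d\xi+\|(\p_2u,\nabla p)\|_{H^{m-1}}^2
 +\int\omega\mu^2\sigma\,d\xi+(1+t)^{-\gamma}E .
\end{align*}
The last term of $D$ is included for convenience, and Gronwall's inequality
will remove it. We have
\begin{equation}\label{omega}
\omega\ge\lambda^{-2s},\qquad \omega\ge(1+t)\lambda^{2-2s},\qquad
\omega\ge(1+t)^s,
\end{equation}
where the third bound is a weighted geometric mean of the first two. Hence
\begin{equation}\label{ED}
\begin{gathered}
\|U\|_{Y^{-s}}^2+(1+t)^s\|U\|_Y^2+(1+t)\|U\|_{Y^{1-s}}^2\lesssim E,\\
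\|U\|_{Y^{1-s}}^2+t\|U\|_{Y^{2-s}}^2\le D .
\end{gathered}
\end{equation}
Considering $|\xi_h|\le1$ and $|\xi_h|\ge1$ separately shows that
$\me(U)\approx\|U\|_{H^m}^2+\|U\|_{Y^{-s}}^2$. Moreover $\vro=p-b_2$ and
$[\nabla_hU]_{m-2}\approx\|\lambda\mu\hat U\|$. Therefore
\begin{equation}\label{compare}
E(0)\approx\me(U_0),\qquad \me(U)+(1+t)^s[U]_{m-1}^2\lesssim E,\qquad
\md(U)+(1+t)^s\md_{tan}(U)\lesssim D .
\end{equation}
So Theorem \ref{thm1} comes down to the following a priori estimate.

\begin{prop}\label{prop}
There are $\delta\in(0,1]$ and $C_1\ge1$, depending only on $m$ and $\zeta$,
with the following property. Let $0<\var\le1$, and let $U$ solve \eqref{sys}
with
\begin{equation}\label{class}
U\in C([0,T];H^m),\qquad (u,b)\in L^2(0,T;H^{m+1}),\qquad \me(U_0)<\infty .
\end{equation}
If $E\le\delta$ on $[0,T]$, then
\[
E(t)+\int_0^tD(\tau)\,d\tau\le C_1E(0)\qquad\text{for }0\le t\le T .
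\]
\end{prop}

We take $\delta$ so small that $E\le\delta$ implies $|\vro|\le\frac12$.
Differential inequalities are understood in their time-integrated form.

\subsection{Enhanced dissipation of the velocity and the total pressure}

The first lemma is linear. It holds for arbitrary $Q$ and $N$.

\begin{lemm}\label{lem-lin}
Let $U$ solve \eqref{lin}, with $p=\vro+b_2$. There are real quadratic forms
$\Phi$ and $I$ in $\hat U(t,\xi)$ such that $\Phi\approx|\hat U|^2$,
$|I|\lesssim|\xi||\hat U|^2$, and
\begin{align}
\p_t|\hat U|^2+\sigma_0&\le2|\hat N||\hat U|+|\hat Q|^2,\label{basic}\\
\p_t\Phi+c\sigma&\lesssim|\hat N||\hat U|+|\hat N|^2+|\hat Q|^2,\label{lyap}\\
\p_tI+\tfrac14\big(\xi_2^2|\hat u|^2+|\xi|^2|\hat p|^2\big)
 &\lesssim\jp\xi^2(\sigma_0+|\hat Q|^2)+|\hat N|^2 .\label{cross}
\end{align}
\end{lemm}

\begin{proof}
We drop the hats. The equations are $\xi\cdot b=0$ and
\begin{gather*}
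\p_t\vro=-i\xi\cdot u+N_1,\qquad
\p_tb=-\kappa b-ie_2(\xi\cdot u)+i\xi_2u+N_3,\\
\p_tu=-\nu u-\xi(\xi\cdot u)-i\xi(p+Q)+i\xi_2b+N_2 .
\end{gather*}
The coupling terms are skew-symmetric, so
$\frac12\p_t|U|^2+\sigma_0\le|N||U|+|Q||\xi\cdot u|$. This gives
\eqref{basic}. Next put
\[
I_1=\operatorname{Re}\big(u\cdot\overline{i\xi_2b}\big),\qquad
I_2=\operatorname{Re}\big(u\cdot\overline{i\xi p}\big).
\]
Since $\xi\cdot b=0$, the gradient terms of the $u$ equation drop out of
$\p_tI_1$, and the term $i\xi_2b$ drops out of $\p_tI_2$. Also
$\p_tp=-2i\xi\cdot u+i\xi_2u_2-\kappa b_2+N_1+(N_3)_2$. Using
$\nu,\xi_2^2\le\kappa\le|\xi|^2$, we get
\begin{align*}
\p_tI_1+\xi_2^2|u|^2
&\le|\xi_2||u|\big(2\kappa|b|+|\xi\cdot u|+|N|\big)+\kappa|b|^2
   +\sqrt\kappa\,|b||N|,\\
\p_tI_2+|\xi|^2|p|^2
&\le|\xi||p|\big(\nu|u|+|\xi||\xi\cdot u|+|\xi||Q|+|N|\big)\\
&\quad+|\xi\cdot u|\big(2|\xi\cdot u|+|\xi_2||u|+\kappa|b|+2|N|\big).
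\end{align*}
By Young's inequality,
\begin{align*}
\p_tI_1+\tfrac12\xi_2^2|u|^2&\le C\big((1+\kappa)\sigma_0+|N|^2\big),\\
\p_tI_2+\tfrac12|\xi|^2|p|^2&\le\tfrac14\xi_2^2|u|^2
  +C\big(\jp\xi^2(\sigma_0+|Q|^2)+|N|^2\big).
\end{align*}
The sum of these is \eqref{cross}, with $I=I_1+I_2$. For a small fixed $\eta>0$,
the form
\[
\Phi=|U|^2+\eta\Big(\frac{I_1}{1+\kappa}+\frac{I_2}{\jp\xi^2}\Big)
\]
is equivalent to $|U|^2$ and satisfies
\[
\p_t\Phi+\frac12\sigma_0
+\frac\eta4\Big(\frac{\xi_2^2|u|^2}{1+\kappa}+\frac{|\xi|^2|p|^2}{\jp\xi^2}\Big)
\lesssim|N||U|+|N|^2+|Q|^2 .
\]
The dissipation on the left controls $\lambda^2|U|^2$, because
$\lambda^2\le\kappa/(1+\kappa)\le|\xi|^2/\jp\xi^2$, $\kappa\le\nu+\xi_2^2$ and
$|\vro|\le|p|+|b|$. This proves \eqref{lyap}.
\end{proof}

Put $J_k=\int\jp\xi^{2k-2}I\,d\xi$. Then $|J_k|\lesssim\|U\|_{H^k}^2$, and
\eqref{cross} gives
\begin{equation}\label{J}
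\frac{dJ_k}{dt}+\frac14\|(\p_2u,\nabla p)\|_{H^{k-1}}^2
\lesssim\int\jp\xi^{2k}\sigma_0\,d\xi+\|Q\|_{H^k}^2+\|N\|_{H^{k-1}}^2 .
\end{equation}

\begin{rema}\label{finite}
For every solution in the class \eqref{class}, $E$ is finite and continuous,
and $D\in L^1(0,T)$. Indeed, $G\in L^2(0,T;H^{m-1})$, so the product inequality
\eqref{prod} gives $N,Q\in L^2(0,T;Y^{-s})$. By \eqref{basic}, for almost every
$\xi$,
\[
\sup_{[0,T]}|\hat U|^2+\int_0^T\sigma_0\,dt
\lesssim|\hat U_0|^2+(1+T)\int_0^T(|\hat N|^2+|\hat Q|^2)\,dt .
\]
The right side is integrable against $\lambda^{-2s}\mu^2\,d\xi$, and dominated
convergence applies. This also justifies the integrations in $\xi$ below.
\end{rema}

\subsection{Estimates of the nonlinear terms}

In Lemmas \ref{lem-G}--\ref{lem-top} the hypotheses of Proposition \ref{prop}
are in force. In particular $E\le1$.

\begin{lemm}\label{lem-G}
We have
\begin{gather}
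\|U\|_{L^\infty}+\|G\|_{H^{m-1}}+(1+t)^{1/2}\|\nabla v\|_{X^{1-s}}
 \lesssim\sqrt D,\label{G1}\\
\|G\|_*\lesssim(1+t)^{-3s/8}\sqrt D,\qquad
\|\nabla U\|_*\lesssim(1+t)^{-3s/8}\sqrt E,\label{G2}\\
\|Q\|_{H^m}+\|Q\|_{Y^{-s}}+\sqrt t\,\|Q\|_{Y^{1-s}}\lesssim\sqrt{ED}.\label{Q}
\end{gather}
\end{lemm}

\begin{proof}
By \eqref{sup} and \eqref{ED},
$\|U\|_{L^\infty}\lesssim\|U\|_{Y^{1-s}}\le\sqrt D$. By \eqref{prod}, $Y$ is an
algebra. So Moser's inequality \eqref{moser} and \eqref{prod} give
\begin{equation}\label{quad}
\begin{aligned}
\|(Q,b\otimes b)\|_{H^m}&\lesssim\|U\|_{L^\infty}\|U\|_{H^m}\lesssim\sqrt{ED},\\
\|(Q,b\otimes b)\|_{Y^{-s}}&\lesssim\|U\|_{Y^{1-s}}\|U\|_Y
 \lesssim(1+t)^{-s/2}\sqrt{ED}.
\end{aligned}
\end{equation}
The momentum equation says that
\[
\rho w=(\mA u-\nabla p+\p_2b)+\dv(b\otimes b)-\nabla Q .
\]
Let $G_0=(\nabla_hU,\nabla v,\mA u-\nabla p+\p_2b)$ be the linear part of $G$.
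We have $\p_3u_3=\dv u-\nabla_h\cdot u_h$, $\p_3b_3=-\nabla_h\cdot b_h$,
$\vro=p-b_2$ and $|\widehat{\mA u}|\le2|\xi|\sqrt{\sigma_0}$. Hence
\begin{equation}\label{G0}
|\hat G_0|^2\lesssim\jp\xi^2\sigma_0+\xi_2^2|\hat u|^2+|\xi|^2|\hat p|^2
\lesssim\jp\xi^2\sigma .
\end{equation}
Together with \eqref{omega}, this gives
\[
\|G_0\|_{H^{m-1}}^2+(1+t)^s\|G_0\|_{X^0}^2+(1+t)\|G_0\|_{X^{1-s}}^2\lesssim D .
\]
Multiplication by $\rho^{-1}$ is bounded on $H^{m-1}$. It is also bounded for
the norm $\|(f,\p_2f)\|$, which is dominated by $\|f\|_{X^0}$. Adding
\eqref{quad}, we obtain \eqref{G1} and
\[
\|(G,\p_2G)\|\lesssim(1+t)^{-s/2}\sqrt D .
\]
Also $\|(\nabla U,\p_2\nabla U)\|\lesssim\|U\|_Y\lesssim(1+t)^{-s/2}\sqrt E$.
Since $m\ge4$, \eqref{G2} now follows from \eqref{star}. Finally,
$\lambda\le|\xi_h|$, so \eqref{prod} and \eqref{ED} give
\[
\|Q\|_{Y^{1-s}}\le\|\nabla_hQ\|_{Y^{-s}}
\lesssim\|U\|_{Y^{1-s}}\|\nabla_hU\|_Y\lesssim(1+t)^{-1/2}\sqrt{ED}.
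\]
This and \eqref{quad} prove \eqref{Q}.
\end{proof}

\begin{lemm}\label{lem-N}
We have $\|N\|_{H^{m-1}}\lesssim\sqrt{ED}$ and
\[
\|N\|_{Y^{-s}}\lesssim\min\big\{D,\ (1+t)^{-1/2}\sqrt{ED}\big\}.
\]
\end{lemm}

\begin{proof}
Except for $\vro w$, the terms of \eqref{N} are of type $U\nabla U$. By
\eqref{moser} and \eqref{G1},
\[
\|N\|_{H^{m-1}}\lesssim\|U\|_{L^\infty}\|U\|_{H^m}
+\|\vro\|_{H^{m-1}}\|w\|_{H^{m-1}}\lesssim\sqrt{ED}.
\]
For the second bound, \eqref{prod} gives
$\|U\,G\|_{Y^{-s}}\lesssim\|U\|_{Y^{1-s}}\sqrt D$. It remains to treat
$v\,\p_3U$. Since $\mu|\xi_3|\lesssim\jp\xi^2+|\xi_h|\jp\xi^{m-1}$, we have
\[
\|\p_3U\|_Y\lesssim\|U\|_{H^1}^{2/3}\|U\|_{H^4}^{1/3}+\|\nabla_hU\|_{H^{m-1}}
\lesssim(1+t)^{-s/3}\sqrt E+\sqrt D .
\]
By \eqref{ED} and \eqref{G1},
\[
\|v\|_{Y^{1-s}}^{1/2}\|\nabla v\|_{X^{1-s}}^{1/2}
\lesssim\min\big\{(1+t)^{-1/4}\sqrt D,\ \|U\|_{Y^{1-s}}\big\}.
\]
Insert these two bounds in \eqref{prod}, and recall that
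$\frac14+\frac s3=\frac\gamma2$. Altogether,
\[
\|N\|_{Y^{-s}}\lesssim\big(\|U\|_{Y^{1-s}}+(1+t)^{-\gamma/2}\sqrt E\big)\sqrt D .
\]
By \eqref{ED}, the definition of $D$ and $\gamma>1$, the bracket is bounded by
a constant times each of $\sqrt D$ and $(1+t)^{-1/2}\sqrt E$.
\end{proof}

\subsection{Negative derivative and decay estimate}

\begin{lemm}\label{lem-low}
There is a functional $F_0\approx\int\omega\mu^2|\hat U|^2d\xi$ such that
\[
\frac{dF_0}{dt}+c\int\omega\mu^2\sigma\,d\xi\lesssim\sqrt E\,D .
\]
\end{lemm}

\begin{proof}
For $L\ge1$ let $\omega_L=\lambda^{-2s}(L+t\lambda^2)$. Then
$\p_t\omega_L\le L^{-1}\lambda^2\omega_L$, while $\lambda^2\Phi\lesssim\sigma$.
Fix $L$ so large that $\Phi\,\p_t\omega_L\le\frac c2\omega_L\sigma$, where $c$
is the constant in \eqref{lyap}. Put $F_0=\int\omega_L\mu^2\Phi\,d\xi$. Since
$\omega\le\omega_L\le L\omega$, \eqref{lyap} gives
\begin{align*}
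\frac{dF_0}{dt}+\frac c2\int\omega\mu^2\sigma\,d\xi
&\lesssim\int\omega\mu^2\big(|\hat N||\hat U|+|\hat N|^2+|\hat Q|^2\big)d\xi\\
&\le\|N\|_{Y^{-s}}\big(\|U\|_{Y^{-s}}+t\|U\|_{Y^{2-s}}\big)
 +(1+t)\|N\|_{Y^{-s}}^2\\
&\quad+\|Q\|_{Y^{-s}}^2+t\|Q\|_{Y^{1-s}}^2 .
\end{align*}
By \eqref{ED} the first term is at most $\|N\|_{Y^{-s}}(\sqrt E+\sqrt{tD})$,
which is $O(\sqrt E\,D)$ by Lemma \ref{lem-N}. The other terms are $O(ED)$ by
Lemma \ref{lem-N} and \eqref{Q}.
\end{proof}

\subsection{Highest order derivative estimate}

Let $U$ solve \eqref{sys}, and suppose that $Z=(r,y,z)$ solves
\begin{equation}\label{Z}
\left\{\begin{aligned}
&\mT r+\dv y=R_1,\\
&\rho\mT y-\mA y+\nabla(r+z_2+q)-B\cdot\nabla z=R_2,\\
&\mT z-\mB z+e_2\dv y-B\cdot\nabla y=R_3 .
\end{aligned}\right.
\end{equation}
Put $\mK[Z]=\int(r^2+\rho|y|^2+|z|^2)\,dx$. We test \eqref{Z} with $Z$ and use
$\p_t\rho+\dv(\rho u)=0$ and $\dv B=0$. This gives
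\begin{equation}\label{energy}
\frac12\frac d{dt}\mK[Z]+\int\sigma_0[Z]\,d\xi
=\int\Big(R\cdot Z+q\dv y+\tfrac12(r^2+|z|^2)\dv u\Big)dx .
\end{equation}

\begin{lemm}\label{lem-top}
For $j=1,2,3$,
\[
\frac12\frac d{dt}\mK[\p_j^mU]+\int\xi_j^{2m}\sigma_0\,d\xi\lesssim\sqrt E\,D .
\]
\end{lemm}

\begin{proof}
Write $\p=\p_j$. The function $Z=\p^mU$ solves \eqref{Z} with $q=\p^mQ$ and
\begin{align*}
R_1&=-[\p^m,u\cdot\nabla]\vro-\p^m(\vro\dv u),\\
R_2&=-\rho[\p^m,u\cdot\nabla]u+[\p^m,b\cdot\nabla]b-[\p^m,\vro]w,\\
R_3&=-[\p^m,u\cdot\nabla]b+[\p^m,b\cdot\nabla]u-\p^m(b\dv u).
\end{align*}
The identity \eqref{energy} is valid in the class \eqref{class}: the components
$y,z$ lie in $L^2(0,T;H^1)$, and Friedrichs' mollifier lemma applies to the
transport equation for $r$.

By the Leibniz rule, the terms of $R$ are bounded multiples of
$U\,\p^m\dv u$ and of
\[
\p^lU\,\p^{m-l}G,\qquad \p^lv\,\p^{m-l}\p_3U\qquad(1\le l\le m).
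\]
Since $\p v$ is part of $G$, we obtain the pointwise bound
\[
|R|+|\dv u||Z|\lesssim|U||\p^m\dv u|+S,\qquad
S=\sum_{k=0}^{m-1}|\p^kG||\p^{m-1-k}\nabla U| .
\]
So the right side of \eqref{energy} is at most a constant times
\[
\big(\|U\|_{L^\infty}\|Z\|+\|Q\|_{H^m}\big)\|\p^m\dv u\|+\int S|Z|\,dx .
\]
The first term is $O(\sqrt E\,D)$ by Lemma \ref{lem-G}. By \eqref{moser},
\[
\|S\|\lesssim\|G\|_{H^{m-1}}\|U\|_{H^m}\lesssim\sqrt{ED}.
\]
If $j=1,2$, then $\|Z\|\le\|\nabla_hU\|_{H^{m-1}}\lesssim\sqrt D$, and we are
done.

If $j=3$, we use $|Z|\lesssim|\p_3^mp|+|\p_3^m(u,b)|$. The first part is treated
as before, since $\|\p_3^mp\|\le\sqrt D$. For the second part, \eqref{oneD} in
the variable $x_1$ gives
\[
\|\p_3^m(u,b)\|_{L^\infty_{x_1}L^2_{x_2,x_3}}\lesssim(ED)^{1/4}.
\]
Apply \eqref{moser} on each plane $x_1=\text{const}$, and then the
Cauchy--Schwarz inequality in $x_1$. By \eqref{G1} and \eqref{G2},
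\[
\|S\|_{L^1_{x_1}L^2_{x_2,x_3}}
\lesssim\|G\|_*\|U\|_{H^m}+\|\nabla U\|_*\|G\|_{H^{m-1}}
\lesssim(1+t)^{-3s/8}\sqrt{ED}.
\]
Therefore, by \eqref{gamma} and the definition of $D$,
\[
\int S|\p_3^m(u,b)|\,dx
\lesssim\sqrt E\,D^{3/4}\big((1+t)^{-3s/2}E\big)^{1/4}\le\sqrt E\,D .
\qedhere
\]
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[\textbf{Proof of Proposition \ref{prop}}]
For a small fixed $\eta>0$, let
\[
F=F_0+\sum_{j=1}^3\mK[\p_j^mU]+\eta J_m\approx E .
\]
Add Lemmas \ref{lem-low} and \ref{lem-top} to $\eta$ times \eqref{J} with $k=m$.
The two lemmas control $\int\jp\xi^{2m}\sigma_0\,d\xi$, because
$\jp\xi^{2m}\lesssim\omega\mu^2+\sum_j\xi_j^{2m}$. So they absorb the first term
on the right of \eqref{J}. The other two terms there are $O(ED)$ by \eqref{Q}
and Lemma \ref{lem-N}. Hence
\[
\frac{dF}{dt}+c\big(D-(1+t)^{-\gamma}E\big)\le C\sqrt E\,D .
\]
Choose $\delta$ so that $C\sqrt\delta\le c/2$. Then
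\[
\frac{dF}{dt}+\frac c2D\lesssim(1+t)^{-\gamma}F .
\]
Since $\gamma>1$, Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Choose $\delta_0$ so that $\me(U_0)\le\delta_0$ implies $C_1E(0)\le\delta/2$.
Lemma \ref{lem-local} gives a local solution in the class \eqref{class}. It can
be continued as long as $E\le\delta$, and $E$ is continuous by Remark
\ref{finite}. Proposition \ref{prop} improves $E\le\delta$ to $E\le\delta/2$.
So the solution is global, and
\begin{equation}\label{global}
\sup_{t\ge0}E(t)+\int_0^\infty D\,dt\lesssim\me(U_0).
\end{equation}
By \eqref{compare}, this gives \eqref{bound} and \eqref{decay}.

For uniqueness, and for later use, let $U$ and $U'$ be solutions with
parameters $\var\ge\var'\ge0$. Primes mark the quantities that belong to $U'$.
The difference $Z=U-U'=(r,y,z)$ solves \eqref{Z} with $q=Q-Q'$ and
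\begin{align*}
R_1&=-y\cdot\nabla\vro'-r\dv u'-\vro\dv y,\\
R_2&=-\rho\,y\cdot\nabla u'+z\cdot\nabla b'-rw'+\Gamma_2,\\
R_3&=-y\cdot\nabla b'+z\cdot\nabla u'-z\dv u'-b\dv y+\Gamma_3,
\end{align*}
where $\Gamma=(\var-\var')\big(0,\ (\p_2^2+\p_3^2)u',\ \p_3^2b'\big)$. Put
$\tilde v=(y_3,z_3)$. With constants that depend on the supremum of
$|U|+|U'|$,
\begin{equation}\label{Rdiff}
|R-\Gamma|\lesssim|G'||Z|+|\p_3U'||\tilde v|+|U||\dv y|,\qquad
|q|\lesssim(|U|+|U'|)|Z| .
\end{equation}
Suppose that $\var=\var'$, so that $\Gamma=0$. On a bounded time interval the
functions $U,U',\nabla U,\nabla U'$ and $w'$ are bounded, because $m\ge4$. The
left side of \eqref{energy} contains $\|\dv y\|^2$, which absorbs the terms with
$\dv y$. Thus $\frac d{dt}\mK[Z]\le C_T\mK[Z]$, and $Z(0)=0$ implies $Z=0$.
\end{proof}

\section{Convergence rate of the solutions}\label{sec4}

\begin{lemm}\label{lem-diff}
Let $0<\var'\le\var\le1$, and let $U$ and $U'$ be the corresponding solutions
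from Theorem \ref{thm1}, with the same data $U_0$. Then
\[
\|U(t)-U'(t)\|^2\lesssim\me(U_0)\,\var\,(1+t)^{1-s}.
\]
\end{lemm}

\begin{proof}
We keep the notation of \eqref{Rdiff}, and put $\tilde p=r+z_2$ and
\[
\Sigma_0=\int\sigma_0[Z]\,d\xi,\qquad
\Sigma=\Sigma_0+\|(\p_2y,\nabla\tilde p)\|_{H^{-1}}^2,\qquad
a=D+D'+(1+t)^{-\gamma}.
\]
By \eqref{global}, $\int_0^\infty a\,dt\lesssim1$ and
$\|(U,U')\|_{H^1}^2\lesssim\me(U_0)(1+t)^{-s}$. Lemma \ref{lem-G} and
\eqref{extra1} give
\begin{equation}\label{coef}
\|U\|_{W^{1,\infty}}^2+\|G\|_{L^\infty}^2+\|\p_3U\|_{L^2_{x_3}L^4_{x_h}}^2
+\|G\|_*^{4/3}\lesssim a ,
\end{equation}
and the same holds for $U'$. For the last term we used
$(1+t)^{-s/2}D^{2/3}\le(1+t)^{-3s/2}+D$.

\smallskip
\emph{The energy identity.}
Write $f=f^\flat+f^\sharp$, where $f^\flat$ is the part of $f$ with frequencies
$|\xi|\le1$. The first inequality of \eqref{G0}, applied to $Z$, gives
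$\|\nabla(\tilde p,\tilde v)\|_{H^{-1}}^2\lesssim\Sigma$. Hence
\[
\|(\tilde p^\sharp,\tilde v^\sharp)\|+\|\nabla(\tilde p^\flat,\tilde v^\flat)\|
\lesssim\sqrt\Sigma .
\]
We have $|Z|\lesssim|\tilde p^\sharp|+|(\tilde p^\flat,y,z)|$ and
$\|\p_1(\tilde p^\flat,y,z)\|\lesssim\sqrt\Sigma$. So \eqref{oneD},
\eqref{extra2} and \eqref{coef} give
\begin{align*}
\int|(G,G')||Z|^2dx
&\lesssim\|(G,G')\|_{L^\infty}\|Z\|\sqrt\Sigma
 +\|(G,G')\|_*\|Z\|^{3/2}\Sigma^{1/4}\\
&\lesssim\sqrt{a\Sigma}\,\|Z\|+(a\|Z\|^2)^{3/4}\Sigma^{1/4},\\
\int|\p_3U'||\tilde v||Z|\,dx
&\le\Big(\|\p_3U'\|_{L^\infty}\|\tilde v^\sharp\|
 +\|\p_3U'\|_{L^2_{x_3}L^4_{x_h}}\|\tilde v^\flat\|_{L^\infty_{x_3}L^4_{x_h}}\Big)\|Z\|
 \lesssim\sqrt{a\Sigma}\,\|Z\| .
\end{align*}
The terms with $\dv y$ in \eqref{energy} and \eqref{Rdiff} are also
$O(\sqrt{a\Sigma}\,\|Z\|)$. An integration by parts gives
$|\int\Gamma\cdot Z\,dx|\lesssim\var\|\nabla U'\|\|\nabla Z\|$. Thus, for every
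$\theta>0$,
\begin{equation}\label{diff1}
\frac12\frac d{dt}\mK[Z]+\Sigma_0
\le\theta\Sigma+C_\theta\,a\|Z\|^2+C\var\me(U_0)(1+t)^{-s}.
\end{equation}

\smallskip
\emph{The cross term.}
By \eqref{Z}, the difference $Z$ solves \eqref{lin} with $q$ in place of $Q$
and with right side
\begin{gather*}
\tilde N_1=R_1-u\cdot\nabla r,\qquad
\tilde N_3=R_3-u\cdot\nabla z+b\cdot\nabla y,\\
\tilde N_2=\frac{R_2+b\cdot\nabla z}{\rho}-u\cdot\nabla y
 -\frac\vro\rho\big(\mA y-\nabla(\tilde p+q)+\p_2z\big).
\end{gather*}
We use $\|fg\|_{H^{-1}}\lesssim\|f\|_{W^{1,\infty}}\|g\|_{H^{-1}}$ and
$\|\mA y\|_{H^{-1}}\lesssim\sqrt{\Sigma_0}$. With \eqref{Rdiff} and
\eqref{coef}, these give
\[
\|\tilde N\|_{H^{-1}}+\|q\|\lesssim\sqrt a\,\|Z\|+\sqrt{\Sigma_0}
+\var\|\nabla U'\| .
\]
Let $J_0$ be the functional in \eqref{J} with $k=0$, formed from $Z$. Then
\begin{equation}\label{diff2}
\frac{dJ_0}{dt}+\frac14\Sigma
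\lesssim\Sigma_0+a\|Z\|^2+\var\me(U_0)(1+t)^{-s}.
\end{equation}
Add a small multiple $\eta$ of \eqref{diff2} to \eqref{diff1}, with
$\theta=\eta/4$. The functional $\tilde F=\frac12\mK[Z]+\eta J_0\approx\|Z\|^2$
satisfies
\[
\frac{d\tilde F}{dt}\lesssim a\tilde F+\var\me(U_0)(1+t)^{-s},\qquad
\tilde F(0)=0 .
\]
Gronwall's inequality proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm2} and \ref{thm3}}]
Use Lemma \ref{lem-diff} when $1+t\le1/\var$, and use \eqref{decay} when
$1+t\ge1/\var$. In both cases
$\|U^\var-U^{\var'}\|^2\lesssim\me(U_0)\var^s$. Interpolation with \eqref{bound}
gives
\begin{equation}\label{cauchy}
\sup_{t\ge0}\|U^\var-U^{\var'}\|_{H^k}^2\lesssim\me(U_0)\,\var^{s(1-k/m)},
\qquad 0<\var'\le\var,\quad 0\le k\le m .
\end{equation}
So $U^\var$ converges in $H^{m-1}$ as $\var\to0$, uniformly in time. Since
$m-1\ge3$, the limit $U^0$ solves \eqref{sys} with $\var=0$. It satisfies
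\eqref{bound} and \eqref{decay} by lower semicontinuity and Fatou's lemma. The
uniqueness argument of Section \ref{sec3} allows $\var=0$. This proves Theorem
\ref{thm2}. Letting $\var'\to0$ in \eqref{cauchy} proves Theorem \ref{thm3}.
\end{proof}

\appendix
\section{Inequalities and local existence}\label{app}

We use three classical facts. The first is Moser's inequality
\cite[Chapter 13, \S3]{Tay}: on $\R^n$, for $|\alpha|+|\beta|\le k$,
\begin{equation}\label{moser}
\|\p^\alpha f\,\p^\beta g\|_{L^2}
\lesssim\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}.
\end{equation}
The second is the Hardy--Littlewood--Sobolev inequality
\cite[Chapter V, Theorem 1]{Stein}: on $\R^2$, for $0<\theta<1$,
\begin{equation}\label{hls}
\|f\|_{L^{2/(1-\theta)}}\lesssim\|\Lambda_h^\theta f\|_{L^2},\qquad
\|\Lambda_h^{-\theta}f\|_{L^2}\lesssim\|f\|_{L^{2/(1+\theta)}}.
\end{equation}
The third holds for $f\in H^1(\R)$ with values in a Hilbert space:
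\begin{equation}\label{oneD}
\|f\|_{L^\infty(\R)}^2\le2\|f\|_{L^2(\R)}\|f'\|_{L^2(\R)}.
\end{equation}

\begin{lemm}
The norms \eqref{norms} satisfy
\begin{gather}
\|fg\|_{Y^{-s}}\lesssim\|f\|_{Y^{1-s}}^{1/2}\|\nabla f\|_{X^{1-s}}^{1/2}\|g\|_Y
 \le\|f\|_{Y^{1-s}}\|g\|_Y,\label{prod}\\
\|f\|_{L^\infty}\lesssim\|f\|_{Y^{1-s}},\label{sup}\\
\|f\|_*\lesssim\|(f,\p_2f)\|^{3/4}\|f\|_{H^3}^{1/4}.\label{star}
\end{gather}
\end{lemm}

\begin{proof}
Let $k=m-2\ge2$. For functions on $\R^2$, put
$|f|_\theta=\|\lambda^\theta\jp{\xi_h}^k\hat f\|_{L^2(\R^2)}$. Since
$\lambda^{s-1}\jp{\xi_h}^{-k}\in L^2(\R^2)$, we have
$\|\hat f\|_{L^1}\lesssim|f|_{1-s}$. By \eqref{hls} and H\"older's inequality,
\[
\|\Lambda_h^{-s}(fg)\|_{L^2}\lesssim\|f\|_{L^{2/s}}\|g\|_{L^2}
\lesssim|f|_{1-s}|g|_0 .
\]
By $\jp{\xi_h}^k\lesssim\jp{\xi_h-\xi_h'}^k+|\xi_h'|^k$ and Young's convolution
inequality,
\[
\|fg\|_{H^k}\lesssim\|\hat f\|_{L^1}\|g\|_{H^k}
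+\|\Lambda_h^kf\|_{L^2}\|\hat g\|_{L^1}\lesssim|f|_{1-s}|g|_0 .
\]
Together these give $|fg|_{-s}\lesssim|f|_{1-s}|g|_0$. On $\R^3$, apply this to
$fg$, $f\nabla g$ and $g\nabla f$ on each horizontal plane:
\[
\|fg\|_{Y^{-s}}\lesssim\Big(\sup_{x_3}|f|_{1-s}\Big)\|g\|_Y
+\|\nabla f\|_{X^{1-s}}\sup_{x_3}|g|_0 .
\]
By \eqref{oneD},
$\sup_{x_3}|f|_\theta^2\le2\|f\|_{X^\theta}\|\p_3f\|_{X^\theta}$. This proves
\eqref{prod}, and also \eqref{sup}.

For \eqref{star}, put $g=(f,\p_2f)$. Apply \eqref{oneD} in $x_3$ with values in
$H^1(\R_{x_2})\subset L^\infty(\R_{x_2})$, and integrate in $x_1$. This gives
$\|f\|_*^2\lesssim\|g\|\|\p_3g\|\le\|g\|^{3/2}\|\p_3^2g\|^{1/2}$.
\end{proof}

The next lemma is needed only in Section \ref{sec4}.

\begin{lemm}
We have
\begin{gather}
\|\p_3f\|_{L^\infty}^2\lesssim\|f\|_{Y^{1-s}}\|\nabla_hf\|_{H^3},\qquad
\|\p_3f\|_{L^2_{x_3}L^4_{x_h}}\lesssim\|f\|_{Y^{1-s}},\label{extra1}\\
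\|f\|_{L^\infty_{x_3}L^4_{x_h}}\lesssim\|\nabla f\| .\label{extra2}
\end{gather}
\end{lemm}

\begin{proof}
Since $0<s<1$, the function $|\xi_h|^{s-2}\jp\xi^{-2}$ is integrable on $\R^3$.
Two applications of the Cauchy--Schwarz inequality give
\[
\|\p_3f\|_{L^\infty}^2\lesssim\int|\xi_h|^{2-s}\jp\xi^2\xi_3^2|\hat f|^2d\xi
\le\|f\|_{Y^{1-s}}\|\nabla_hf\|_{H^3}.
\]
The other two bounds follow from \eqref{hls} with $\theta=\frac12$. For the
first we use $|\xi_h|^{1/2}|\xi_3|\le\lambda^{1-s}\mu$. For the second we use
$\sup_{x_3}\|\Lambda_h^{1/2}f\|_{L^2(\R^2)}^2\le2\|\Lambda_hf\|\|\p_3f\|$.
\end{proof}

For fixed $\var>0$ the operators $\mA$ and $\mB$ are strongly elliptic, so
\eqref{sys} couples a transport equation to a symmetric parabolic system. The
local existence theorem for such systems (\cite{VK}, \cite[Chapter II]{Kaw})
takes the following form.

\begin{lemm}\label{lem-local}
Let $0<\var\le1$, $m\ge4$ and $M>0$. There is $T=T(\var,m,M)>0$ with the
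following property. If $\|U_0\|_{H^m}\le M$, $|\vro_0|\le\frac12$ and
$\dv b_0=0$, then \eqref{sys} has a solution with $U\in C([0,T];H^m)$,
$(u,b)\in L^2(0,T;H^{m+1})$ and $\inf\rho>0$.
\end{lemm}

The constraint $\dv b=0$ persists because $f=\dv b$ solves
$\p_tf+\dv(uf)=\mB f$ with zero data. The dependence of $T$ on $\var$ is
harmless, since the a priori bound \eqref{global} does not involve $T$.

\end{document}
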